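\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{A Disproof of Stromquist's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stromquist's conjecture is the Ramsey-theoretic companion of Fraenkel's
conjecture. It predicts that every two-colouring of the circle contains a
monochromatic \(k\)-gon whose arcs are proportional, in some order, to
\(1,2,4,\ldots,2^{k-1}\). It is known that no other list of three or more
arcs has this Ramsey property.

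We show that the conjecture is false for every \(k\ge32\), so that only
finitely many such lists are Ramsey. One explicit colouring serves for all
these \(k\). The proof consists of two crossing counts and can be checked by
hand.

We also determine the possible densities in the symmetric case of Fraenkel's
problem when rounding ties may be broken freely. It follows that for
\(k\ge42\) no list of \(k\) arcs is Ramsey even approximately. Finally, we
prove two conjectures of Dam\'asdi, Frankl, Pach, and P\'alv\"olgyi: their
classification of the nearly-Ramsey triples, and their rearrangement
conjecture for periodic orbits of the doubling map.
\end{abstract}

\section{Introduction and main result}

Two problems single out the proportions \(1:2:4:\cdots:2^{k-1}\). One asks
for the partitions of the integers into Beatty sequences of distinct
densities. The other asks which inscribed polygons appear in a single colour,
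up to the order of their sides, however the circle is coloured red and blue.
In the first problem existence is easy and uniqueness was the difficulty. In
the second, uniqueness is known and existence has remained open.

An \emph{arc tuple} is a vector \(d=(d_1,\ldots,d_k)\) with
\(d_1\ge\cdots\ge d_k>0\) and \(\sum_i d_i=1\). A \emph{\(d\)-polygon} is a
subset of \(\R/\Z\) of the form
\[
 \{x+d_{\pi(1)}+\cdots+d_{\pi(j)}:0\le j<k\},
\]
where \(\pi\) is a permutation. The tuple is \emph{Ramsey} if every
two-colouring of \(\R/\Z\) has a monochromatic \(d\)-polygon. Stromquist
conjectured that the \emph{binary tuple}
\[
 \beta_k=\frac1{2^k-1}\,(2^{k-1},\ldots,4,2,1)
\]
is Ramsey for every \(k\ge3\); see \cite[Conjecture~1.1]{DFPP}.
Equivalently, every two-colouring of the vertices of a regular
\((2^k-1)\)-gon should contain a monochromatic \(\beta_k\)-polygon.

The case \(k=3\) is a theorem of Bialostocki and Nielsen~\cite{BN}.
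Stromquist checked \(k\le6\) by computer, and Dam\'asdi, Frankl, Pach, and
P\'alv\"olgyi~\cite{DFPP} extended the computation to \(k=7\). Their main
theorem is the converse of the conjecture: a Ramsey \(k\)-tuple with
\(k\ge3\) must equal \(\beta_k\) \cite[Theorem~1.2]{DFPP}. They deduced this
from a symmetric special case of Fraenkel's conjecture. Tan and
Zhang~\cite{TZ} have since proved Fraenkel's conjecture in general.

Two kinds of colouring are studied in~\cite{DFPP}. The \emph{uniform}
colourings, with \(2t\) equal arcs of alternating colours, eliminate every
tuple other than \(\beta_k\). A colouring with ten unequal arcs shows that the
larger colour class need not contain a \(\beta_k\)-polygon. Neither
construction excludes \(\beta_k\) from both colours. We do so by deforming the
ten-arc pattern and winding it around the circle a suitable number of times.

\begin{theorem}[Failure of Stromquist's conjecture]\label{thm:main}
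Put \(T=27\,279\,489\). Colour \(x\in\R/\Z\) red if \(1000Tx\), reduced modulo
\(1000\), lies in
\begin{equation}\label{eq:red}
 [0,102)\cup[228,330)\cup[393,495)\cup[607,709)\cup[772,874),
\end{equation}
and blue otherwise. For every \(k\ge32\), this colouring has no monochromatic
\(\beta_k\)-polygon.
\end{theorem}

Together with the converse theorem quoted above, this gives the following.

\begin{corollary}[Finiteness]\label{cor:finite}
There is no Ramsey \(k\)-tuple with \(k\ge32\). In particular, only finitely
many arc tuples of length at least three are Ramsey.
\end{corollary}

The cases \(8\le k\le31\) of the conjecture are not decided here.

The failure persists when small errors are allowed. Following~\cite{DFPP},
call \(d\) \emph{nearly-Ramsey} if, for every two-colouring and every
\(\varepsilon>0\), some \(d\)-polygon can be made monochromatic by moving each
vertex a distance at most \(\varepsilon\). This is a strictly weaker property.
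By \cite[Theorem~1.6]{DFPP}, it holds for every triple with \(d_1=1/2\) and for
\begin{equation}\label{eq:four}
 \Bigl(\frac47,\frac27,\frac17\Bigr),\quad
 \Bigl(\frac58,\frac14,\frac18\Bigr),\quad
 \Bigl(\frac7{12},\frac14,\frac16\Bigr),\quad
 \Bigl(\frac34,\frac16,\frac1{12}\Bigr).
\end{equation}

\begin{theorem}[The approximate problem]\label{thm:robust}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is no nearly-Ramsey \(k\)-tuple with \(k\ge42\).
\item A triple is nearly-Ramsey if and only if \(d_1=1/2\) or it appears in
\eqref{eq:four}.
\end{enumerate}
\end{theorem}

Part (b) is Conjecture~4.1 of~\cite{DFPP}. Our last theorem is their
Conjecture~3.1, which had been verified by computer for \(k\le20\). It shows
that the unequal arcs in Theorem~\ref{thm:main} are necessary.

\begin{theorem}[Rearrangement of doubling orbits]\label{thm:doubling}
Let \(x_1,\ldots,x_k\in(-1,1)\) satisfy \(x_{i+1}\equiv2x_i\pmod2\) for
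\(1\le i\le k\), where \(x_{k+1}=x_1\). Then some permutation \(\pi\) satisfies
\[
 0\le x_{\pi(1)}+\cdots+x_{\pi(j)}<1\qquad(1\le j\le k).
\]
Consequently, every uniform colouring has a monochromatic
\(\beta_k\)-polygon for every \(k\ge3\).
\end{theorem}

\subsection{Proof architecture}

Three ideas come from earlier work. The first is to count the arcs of one
colour over which a polygon of the other colour must jump
\cite[Section~2]{DFPP}. The second is the ten-arc example of
\cite[Section~5]{DFPP}; our weights on the blue arcs are a quantitative form
of its obstruction. The third is induction by deleting the largest density,
as used for Beatty partitions by Tijdeman~\cite{Tijdeman} and by Tan and
Zhang~\cite{TZ}. The only results assumed without proof are the two theorems
of~\cite{DFPP} stated above. They enter only in Corollary~\ref{cor:finite}
and in the ``if'' part of Theorem~\ref{thm:robust}(b).

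The new mechanism is that different parts of the binary expansion of \(T\)
obstruct different colours. We have
\begin{equation}\label{eq:T}
 T=(1101\;0000001\;0000001\;0000001)_2 .
\end{equation}
Multiplication by \(T\) turns a \(\beta_k\)-polygon into a walk that goes six
times around the ten-arc pattern, with step lengths read from the digits of
\(T\). A red walk has to jump over every blue arc, and a blue walk over every
red arc. Each block \(0000001\) leaves a red walk one unit short of what it
needs, and is neutral for a blue walk. The block \(1101\), with its leading
zeros, leaves a blue walk one unit short and gives a red walk a surplus of
two. With three blocks of the first kind, both colours fall short.

Sections~\ref{sec:normalization}--\ref{sec:multiplier} carry out this count
and prove Theorem~\ref{thm:main}. Section~\ref{sec:rounding} restricts the
tuples that occur approximately in every uniform colouring, and
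Section~\ref{sec:robust} deduces Theorem~\ref{thm:robust}.
Section~\ref{sec:uniform} proves Theorem~\ref{thm:doubling} by a fixed-point
argument and can be read independently.

\section{Closed colour classes and lifted walks}\label{sec:normalization}

The exact and approximate problems can be treated together by passing to the
closures of the colour classes.

\begin{lemma}[Closure]\label{lem:closure}
If \(d\) is nearly-Ramsey, then in every two-colouring the closure of some
colour class contains a \(d\)-polygon.
\end{lemma}

\begin{proof}
For each \(n\ge1\), choose a \(d\)-polygon whose vertices are all within
\(1/n\) of one colour class. Along a subsequence, the colour and the
permutation \(\pi\) are constant and the initial vertex converges. The limit
is the required polygon.
\end{proof}

Extend the colouring \eqref{eq:red} of \([0,1000)\) periodically to \(\R\).
Let \(\mathcal R\) and \(\mathcal B\) be the closures of the red and blue
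sets. From now on, a \emph{red arc} or \emph{blue arc} is the interior of a
maximal interval of that colour. Thus \(\mathcal R\) is the complement of the
blue arcs, and \(\mathcal B\) is the complement of the red arcs. Each red arc
has length \(102\). In one period the blue arcs have the lengths below, and
we give them the indicated weights:
\begin{equation}\label{eq:weights}
 \begin{array}{l|ccccc}
 \text{length}&126&63&112&63&126\\
 \text{weight}&3&2&2&2&3
 \end{array}
\end{equation}
A period therefore contains five red arcs, and blue arcs of total weight
\(12\).

A \emph{walk} is a finite sequence \(y_0\le y_1\le\cdots\le y_k\) of real
numbers. Its \emph{steps} are the intervals \([y_{j-1},y_j]\). A step
\emph{crosses} the arcs that it contains. A \emph{run} is a set of successive
arcs of one colour, and its \emph{span} is the length of the smallest interval
containing it. The arcs of one colour crossed by a step form a run whose span
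is at most the length of the step.

\section{Crossing estimates for the two colours}\label{sec:crossing}

We bound what a single step can cross in terms of its length alone. The
resulting obstruction does not depend on the order of the steps.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lccccccccc@{}}
\toprule
Length bound \(L\)&63&102&126&204&252&407&504&626&813\\
\midrule
Blue weight \(w(L)\)&0&2&2&3&3&6&6&8&10\\
Red arcs \(r(L)\)&0&0&1&1&1&2&3&3&4\\
Multiplicity \(\mu(L)\)&any&1&3&1&4&1&4&1&1\\
\bottomrule
\end{tabular}
\caption{Crossing bounds and multiplicities.}
\label{tab:crossing}
\end{table}

\begin{lemma}[Single-step bounds]\label{lem:step}
For each \(L\) in Table~\ref{tab:crossing}, a step of length strictly less
than \(L\) crosses blue arcs of total weight at most \(w(L)\), and crosses at
most \(r(L)\) red arcs.
\end{lemma}

\begin{proof}
\noindent\emph{Blue runs.}
The span of a run of \(j\) blue arcs is the sum of their lengths plus
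\(102(j-1)\). Reading \eqref{eq:weights} cyclically gives the following list of
all runs with \(j\le4\), up to reversal.
\[
\begin{array}{c|l|l|l}
 j&\text{lengths}&\text{spans}&\text{weights}\\ \hline
 1&63;\ \ 112;\ \ 126&63;\ 112;\ 126&2;\ 2;\ 3\\
 2&(63,112);\ \ (126,63);\ \ (126,126)&277;\ 291;\ 354&4;\ 5;\ 6\\
 3&(63,112,63);\ \ (126,63,112);\ \ (126,126,63)&442;\ 505;\ 519&6;\ 7;\ 8\\
 4&\text{omit one arc of length }126;\ \ 112;\ \ 63&670;\ 684;\ 733&9;\ 10;\ 10
\end{array}
\]
A run with \(j\ge5\) has span at least \(898\). For each \(L\), the number
\(w(L)\) is the largest weight in the list whose span is less than \(L\), or
zero if there is none.

\smallskip
\noindent\emph{Red runs.}
The least total length of \(0,1,2,3,4\) successive blue arcs is
\(0,63,175,238,364\), respectively. Hence the least span of a run of
\(1,2,3,4,5\) red arcs is
\[
 102,\quad267,\quad481,\quad646,\quad874.
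\]
Exactly \(r(L)\) of these numbers are less than \(L\), and the last exceeds
every \(L\) in the table.
\end{proof}

\begin{proposition}[Simultaneous obstruction]\label{prop:obstruction}
Let \(y_0\le\cdots\le y_k\) be a walk with \(y_k-y_0=6000\). Suppose that its
steps can be assigned to the columns of Table~\ref{tab:crossing} so that every
step in column \(L\) is shorter than \(L\), and each column \(L>63\) receives
\(\mu(L)\) steps. Then \(\{y_0,\ldots,y_k\}\) is contained neither in
\(\mathcal R\) nor in \(\mathcal B\).
\end{proposition}

\begin{proof}
Suppose that every \(y_j\) lies in \(\mathcal R\). Then no \(y_j\) lies in a
blue arc. The interval \([y_0,y_k]\) therefore contains exactly six translates
of each of the five blue arcs, and each of them is crossed by a step. The total
weight crossed is \(6\cdot12=72\). By Lemma~\ref{lem:step}, it is at most
\[
 \sum_L\mu(L)w(L)=2+3\cdot2+3+4\cdot3+6+4\cdot6+8+10=71,
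\]
a contradiction.

If every \(y_j\) lies in \(\mathcal B\), the steps cross \(6\cdot5=30\) red
arcs, for the same reason. Lemma~\ref{lem:step} allows at most
\[
 \sum_L\mu(L)r(L)=0+3\cdot1+1+4\cdot1+2+4\cdot3+3+4=29.
\]
This is again a contradiction.
\end{proof}

\section{The multiplier and the counterexample}\label{sec:multiplier}

We now show that multiplication by \(T\) produces the steps required in
Proposition~\ref{prop:obstruction}. This holds for every tuple whose first
entries are sufficiently close to \(1/2,1/4,1/8,\ldots\). We shall use the
inequality
\begin{equation}\label{eq:size}
 127T=3\,464\,495\,103<2^{32}-1.
\end{equation}

\begin{proposition}[Avoidance criterion]\label{prop:criterion}
Let \(d\) be an arc tuple of length \(k\ge29\) such that
\begin{equation}\label{eq:criterion}
 0\le d_i-2^{-i}<\frac{2^{-i}+10^{-3}}{127T}\qquad(1\le i\le29).
\end{equation}
In the colouring of Theorem~\ref{thm:main}, the closure of neither colour
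class contains a \(d\)-polygon.
\end{proposition}

\begin{proof}
For \(1\le i\le k\), put
\[
 \lambda_i=1000\bigl(Td_i-\lfloor T/2^i\rfloor\bigr).
\]
These numbers are nonnegative. For \(i\le29\) this follows from
\eqref{eq:criterion}, and for larger \(i\) the floor vanishes because
\(T<2^{25}\). By \eqref{eq:T}, the integer \(T\) has six binary digits equal
to one. Legendre's formula gives \(\sum_{i\ge1}\lfloor T/2^i\rfloor=T-6\), and
therefore
\begin{equation}\label{eq:total}
 \sum_{i=1}^k\lambda_i=6000.
\end{equation}

\smallskip
\noindent\emph{The step lengths.}
Since \(2^{14}+2^7+1=(2^{21}-1)/127\), we have
\[
 u:=T+\frac1{127}=2^{21}\Bigl(13+\frac1{127}\Bigr).
\]
As \(T\) is an integer and \(T<u<T+1\), the numbers \(u/2^i\) and \(T/2^i\)
have the same integer part. Put \(U_i=127\,000\,\{u/2^i\}\), where braces
denote the fractional part. The upper bound in \eqref{eq:criterion} says that
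\(Td_i<u/2^i+1/127\,000\). Hence
\begin{equation}\label{eq:lambda}
 \lambda_i<\frac{U_i+1}{127}\qquad(1\le i\le29).
\end{equation}

For \(1\le i\le21\) we have \(\{u/2^i\}=\{2^{21-i}/127\}\). Since
\(2^7\equiv1\pmod{127}\), the numbers \(U_1,\ldots,U_{21}\) run three times
through
\[
 64000,\quad32000,\quad16000,\quad8000,\quad4000,\quad2000,\quad1000.
\]
Note that \(63\cdot127=8001\). By \eqref{eq:lambda}, each of the three rounds
contributes one step to each of the columns \(504\), \(252\), \(126\), and
four steps to the column \(63\).

The next eight values are obtained by repeatedly halving \(13+1/127\):
\[
\begin{array}{c|cccccccc}
 i&22&23&24&25&26&27&28&29\\ \hline
 U_i&64000&32000&79500&103250&51625&25812.5&12906.25&6453.125\\
 L&504&252&626&813&407&204&102&63\\
 127L&64008&32004&79502&103251&51689&25908&12954&8001
\end{array}
\]
In each column \(U_i+1\le127L\), so \(\lambda_i<L\). For \(i>29\), we have
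\(\lambda_i=1000Td_i\le\lambda_{29}<63\). Altogether, the \(\lambda_i\) fill
the columns of Table~\ref{tab:crossing} with exactly the multiplicities
\(\mu(L)\).

\smallskip
\noindent\emph{Lifting a polygon.}
Suppose that the closure of a colour class contains the \(d\)-polygon with
initial vertex \(x\) and permutation \(\pi\). Choose a real representative of
\(x\) and set
\[
 y_j=1000Tx+\lambda_{\pi(1)}+\cdots+\lambda_{\pi(j)}\qquad(0\le j\le k).
\]
Since \(\lambda_i\equiv1000Td_i\pmod{1000}\), each \(y_j\) is congruent modulo
\(1000\) to \(1000T\) times a vertex. Thus all \(y_j\) lie in \(\mathcal R\),
or all lie in \(\mathcal B\). In view of \eqref{eq:total}, this contradicts
Proposition~\ref{prop:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For \(d=\beta_k\) with \(k\ge32\), inequality \eqref{eq:size} gives
\[
 0<d_i-2^{-i}=\frac{2^{-i}}{2^k-1}<\frac{2^{-i}}{127T}.
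\]
Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Rounding rigidity}\label{sec:rounding}

To pass from \(\beta_k\) to arbitrary tuples in the approximate problem, we
need a replacement for the converse theorem of~\cite{DFPP}. Call an arc tuple
\(d\) \emph{roundable} if for every integer \(t\ge1\) there are integers
\(m_1,\ldots,m_k\) with
\begin{equation}\label{eq:round}
 |td_i-m_i|\le\frac12\quad(1\le i\le k),\qquad \sum_{i=1}^k m_i=t.
\end{equation}
Call \(d\) \emph{tie-free} if no \(td_i\) with \(t\in\Z\) belongs to
\(\frac12+\Z\). A tie-free tuple is roundable exactly when the Beatty
sequences \(\lfloor(n+\frac12)/d_i\rfloor\), \(n\ge0\), partition the
nonnegative integers. That is the case of Fraenkel's conjecture treated
in~\cite{DFPP}. Ties allow further solutions.

\begin{lemma}\label{lem:roundable}
Every nearly-Ramsey tuple is roundable.
\end{lemma}

\begin{proof}
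Fix \(t\), and colour \(x\) red when \(\{tx\}<1/2\). The two colour classes
are rotations of each other. By Lemma~\ref{lem:closure}, the closure of the
red class therefore contains a \(d\)-polygon. Lift its vertices to real
numbers \(v_0<v_1<\cdots<v_k=v_0+1\). Every \(\{tv_j\}\) lies in \([0,1/2]\).
Thus the integer \(\lfloor tv_j\rfloor-\lfloor tv_{j-1}\rfloor\) is within
\(1/2\) of \(t(v_j-v_{j-1})\). These integers sum to \(t\).
\end{proof}

For \(k\ge3\), put
\[
 \gamma_k=\frac1{2^k}\,(2^{k-1}+1,\,2^{k-2},\ldots,2,1).
\]
The first two triples in \eqref{eq:four} are \(\beta_3\) and \(\gamma_3\).

\begin{theorem}[Rounding rigidity]\label{thm:rounding}
Every roundable tuple of length \(k\ge3\) has the form
\[
 d=\bigl(2^{-1},2^{-2},\ldots,2^{-j},\,2^{-j}e_1,\ldots,2^{-j}e_\ell\bigr),
 \qquad j\ge0,\quad j+\ell=k,
\]
where \(e\) is an arc tuple of length two, or a triple in \eqref{eq:four}, or
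one of \(\beta_\ell,\gamma_\ell\) with \(\ell\ge4\).
\end{theorem}

The proof has three parts: deletion of the largest entry, the case of three
entries, and reinsertion of the deleted entry.

\subsection{Deleting the largest entry}

\begin{lemma}[Deletion]\label{lem:deletion}
Let \(d\) be roundable of length \(k\ge3\). Put \(s=1-d_1\) and
\(f=(d_2,\ldots,d_k)/s\). Then \(d_1\ge1/2\), and \(f\) is roundable. If
\(d_1>1/2\), then \(f\) is also tie-free.
\end{lemma}

\begin{proof}
At \(t=1\), some \(m_i\) in \eqref{eq:round} is positive. Hence
\(d_1\ge1/2\).

Fix an integer \(h\ge1\). If \(t\) is a positive integer with
\(|ts-h|<1/2\), then \eqref{eq:round} forces \(m_1=t-h\), so that
\begin{equation}\label{eq:tail}
 m_2+\cdots+m_k=h.
\end{equation}
When \(s=1/2\), the choice \(t=2h\) gives the required rounding of \(hf\).

Suppose that \(s<1/2\). Let \(t_-\) be the largest integer less than \(h/s\),
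and let \(t_+\) be the smallest integer greater than \(h/s\). Both are
positive, and \(|t_\pm s-h|\le s<1/2\). Let \(m_i^\pm\) satisfy
\eqref{eq:round} at \(t_\pm\). Then
\[
 m_i^-\le t_-d_i+\tfrac12<t_+d_i+\tfrac12\le m_i^++1,
\]
so \(m_i^-\le m_i^+\). Both families satisfy \eqref{eq:tail}, and hence
\(m_i^-=m_i^+=:m_i\) for \(i\ge2\). It follows that
\[
 m_i-\tfrac12\le t_-d_i<\frac{hd_i}{s}<t_+d_i\le m_i+\tfrac12\qquad(i\ge2).
\]
This is a rounding of \(hf\) with the correct sum and with no tie.
\end{proof}

\subsection{Three entries}

\begin{lemma}[Roundable triples]\label{lem:triples}
Every roundable triple with \(d_1>1/2\) appears in \eqref{eq:four}.
\end{lemma}

\begin{proof}
Let \(E\) be the set of pairs \((a,b)\) such that \(a\ge b>0\),
\(s:=a+b<1/2\), and \((1-s,a,b)\) is roundable. We must show that \(E\) is
contained in
\[
 E_0=\bigl\{(\tfrac27,\tfrac17),\ (\tfrac14,\tfrac18),\
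 (\tfrac14,\tfrac16),\ (\tfrac16,\tfrac1{12})\bigr\}.
\]
For \((a,b)\in E\) and integers \(t\ge1\), \(m\), \(m'\), condition
\eqref{eq:round} gives the implication
\begin{equation}\label{eq:test}
 |ta-m|<\tfrac12\ \text{ and }\ |tb-m'|<\tfrac12
 \quad\Longrightarrow\quad |ts-m-m'|\le\tfrac12.
\end{equation}

\smallskip
\noindent\emph{The range \(a<1/4\).}
Taking \(t=2\) and \(m=m'=0\) gives \(s\le1/4\). Put \(\rho=a/b\), and choose
the integer \(h\ge0\) with \(2h+1\le\rho<2h+3\). An integer \(t\) in the open
interval
\[
 \Bigl(\frac{h+1/2}{s},\ \frac{h+1/2}{a}\Bigr)
\]
would satisfy \(tb<1/2\), \(h<ta<h+1/2\), and \(ts>h+1/2\), contrary to
\eqref{eq:test}. The length \((2h+1)/(2\rho s)\) of this interval is therefore
at most one. Thus \(2h+1\le\rho/2<h+3/2\), which gives \(h=0\) and
\(2\le\rho<3\).

An integer \(t\) with \(3/(2a)<t<5/(2s)\) would satisfy \(3/2<ta<5/2\),
\(1/2<tb<1\), and \(ts<5/2\). This contradicts \eqref{eq:test} with \(m=2\),
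\(m'=1\). Hence
\[
 1\ge\frac5{2s}-\frac3{2a}=\frac1s\Bigl(1-\frac3{2\rho}\Bigr).
\]
Since \(s\le1/4\) and \(\rho\ge2\), we must have \(s=1/4\) and \(\rho=2\).
Thus \((a,b)=(1/6,1/12)\).

\smallskip
\noindent\emph{The value \(a=1/4\).}
Here \(b<1/4\), and \eqref{eq:test} with \(t=3\) and \(m=m'=1\) excludes
\(b>1/6\). The same implication shows that
\begin{equation}\label{eq:quarter}
 \{tb\}\notin(1/4,1/2)\qquad\text{whenever }t\equiv1\pmod4.
\end{equation}
If \(b\le1/20\), the progression \(b,5b,9b,\ldots\) starts below \(1/4\) and
has difference less than \(1/4\), so it violates \eqref{eq:quarter}.

Put \(\theta=|b-1/8|\). If \(1/20<b<1/8\), consider \(t=5,13,21,\ldots\), for
which \(tb\equiv5/8-t\theta\pmod1\). If \(1/8<b<1/6\), consider
\(t=9,17,25,\ldots\), for which \(tb\equiv1/8+t\theta\pmod1\). In both cases
the first value of \(t\theta\) is less than \(3/8\), and each later value is
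less than three times its predecessor. Some \(t\theta\) therefore lies in
\((1/8,3/8)\), which violates \eqref{eq:quarter}. Only \(b=1/8\) and \(b=1/6\)
remain.

\smallskip
\noindent\emph{The range \(a>1/4\).}
Roundability of \((1-s,a,b)\) means that every positive integer multiple of
\((-s,a,b)\) is within \(1/2\), in each coordinate, of an integer vector with
sum zero. This property is preserved by doubling the vector, permuting its
coordinates, and adding an integer vector with sum zero. We have
\[
 2(-s,a,b)+(1,-1,0)=\bigl(1-2s,\,-(1-2a),\,2b\bigr),
 \qquad 1-2a<\tfrac12.
\]
Hence the numbers \(2b\) and \(1-2s\), arranged in decreasing order, form a
pair \(\Phi(a,b)\in E\) with sum \(1-2a\).

We claim that iteration of \(\Phi\) always reaches \(E_0\). By the first two
cases, we may assume that every iterate has larger entry greater than \(1/4\).
If \(2b\) were the smaller new entry at every stage, then \(b\) would double
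indefinitely. So at some stage \(2b\) is the larger new entry, and then
\(1/8<b<1/4\). At this stage \(a\le3/10\), since otherwise \eqref{eq:test}
fails with \(t=5\), \(m=2\), \(m'=1\). The next pair \((a',b')\) satisfies
\[
 1-2(a'+b')=4a-1\le\tfrac15,
\]
so the larger entry of \(\Phi(a',b')\) is again \(2b'\). By induction,
\(\Phi\) acts from this stage onward as the affine map
\((a,b)\mapsto(2b,1-2a-2b)\). The cube of this map is the dilation with ratio
\(8\) and centre \((2/7,1/7)\). The orbit is bounded, so it has reached that
centre. This proves the claim.

It remains to check that \(\Phi(a,b)\in E_0\) implies \((a,b)\in E_0\). If
\(\Phi(a,b)=(a',b')\), then \(a=(1-a'-b')/2\) and \(2b\in\{a',b'\}\). Apart
from \((2/7,1/7)\), this leaves seven pairs. Each violates \eqref{eq:test} at
the value of \(t\) shown below, where \(m,m'\) are the integers nearest to
\(ta,tb\).
\[
\begin{array}{c|ccccccc}
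 a&2/7&5/16&5/16&7/24&7/24&3/8&3/8\\
 b&1/14&1/8&1/16&1/8&1/12&1/12&1/24\\ \hline
 t&5&5&7&11&5&7&9\\
 ta-m&3/7&-7/16&3/16&5/24&11/24&-3/8&3/8\\
 tb-m'&5/14&-3/8&7/16&3/8&5/12&-5/12&3/8
\end{array}
\]
Therefore \(E\subseteq E_0\).
\end{proof}

\subsection{Reinsertion and induction}

\begin{lemma}[Extension of a binary tail]\label{lem:extension}
Let \(d\) be roundable of length \(k\ge4\), with \(d_1>1/2\). If
\((d_2,\ldots,d_k)\) is proportional to \(\beta_{k-1}\), then \(d=\beta_k\) or
\(d=\gamma_k\).
\end{lemma}

\begin{proof}
Put \(M=2^{k-1}\ge8\) and \(y=d_k\). The entries after \(d_1\) are
\((M/2)y,\ldots,2y,y\), and their sum is \((M-1)y<1/2\).

Suppose that \(z=\{ty\}<1/M\) for some integer \(t\ge1\). In
\eqref{eq:round}, the errors \(td_i-m_i\) for \(i\ge2\) are then
\((M/2)z,\ldots,2z,z\). All \(k\) errors sum to zero, and the first has
absolute value at most \(1/2\). Consequently
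\begin{equation}\label{eq:gap}
 \{ty\}<\frac1M\quad\Longrightarrow\quad\{ty\}\le\frac1{2M-2}.
\end{equation}
The multiples of \(y\) are thus not dense modulo one, so \(y\) is rational.
Write \(y=p/N\) in lowest terms. Then \(N>(2M-2)p\).

Write \(N=qM+c\) with \(1\le c\le M\); then \(q\ge1\). The fraction \(q/N\)
is less than \(1/M\) and equals \(\{ty\}\) for some \(t\). By \eqref{eq:gap},
\(q(2M-2)\le qM+c\), and hence \(q(M-2)\le M\). As \(M\ge8\), this gives
\(q=1\) and \(N\le2M\). It follows that \(p=1\) and \(N\in\{2M-1,2M\}\). These
two values give \(\beta_k\) and \(\gamma_k\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
While the tuple has at least three entries and its first entry is \(1/2\),
delete that entry and double the others. By Lemma~\ref{lem:deletion}, this
ends with a roundable tuple \(e\) of some length \(\ell\), where either
\(\ell=2\) or \(e_1>1/2\). It therefore suffices to show that a roundable
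tuple \(e\) with \(\ell\ge3\) and \(e_1>1/2\) is in the stated list.

We use induction on \(\ell\), starting from Lemma~\ref{lem:triples}. Let
\(\ell\ge4\), and let \(f\) be obtained from \(e\) by
Lemma~\ref{lem:deletion}. Then \(f\) is roundable and tie-free. In particular
\(f_1>1/2\), so the induction hypothesis applies to \(f\). Every nonbinary
tuple of length at least three in the list has an entry equal to \(1/4\) or
\(3/4\), and hence has a tie at \(t=2\). Thus \(f=\beta_{\ell-1}\), and
Lemma~\ref{lem:extension} completes the induction.
\end{proof}

\section{From rounding rigidity to the approximate problem}\label{sec:robust}

Every long tuple in Theorem~\ref{thm:rounding} begins very nearly with
\(1/2,1/4,1/8,\ldots\). The colouring of Theorem~\ref{thm:main} therefore
excludes all of them.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
(a) Suppose that \(d\) is nearly-Ramsey and has length \(k\ge42\). By
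Lemma~\ref{lem:roundable}, it has the form given in
Theorem~\ref{thm:rounding}. We claim that
\begin{equation}\label{eq:close}
 0\le d_i-2^{-i}\le2^{-k}\qquad(1\le i\le29).
\end{equation}
The difference is zero for \(i\le j\), which covers all cases with
\(\ell\le3\). If \(e=\gamma_\ell\), the difference is \(2^{-k}\) for \(i=j+1\)
and zero otherwise. If \(e=\beta_\ell\) and \(i>j\), then
\[
 0<d_i-2^{-i}=\frac{2^{-i}}{2^\ell-1}\le\frac{2^{-j-1}}{2^{\ell-1}}=2^{-k}.
\]
This proves \eqref{eq:close}. By \eqref{eq:size}, we have
\(2^{-k}\le2^{-42}<10^{-3}/(127T)\). Hence Proposition~\ref{prop:criterion}
applies to \(d\), contrary to Lemma~\ref{lem:closure}.

(b) By Lemmas~\ref{lem:roundable}, \ref{lem:deletion}, and~\ref{lem:triples},
a nearly-Ramsey triple has \(d_1=1/2\) or appears in \eqref{eq:four}. The
converse is \cite[Theorem~1.6]{DFPP}.
\end{proof}

\section{Doubling orbits and uniform colourings}\label{sec:uniform}

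To prove Theorem~\ref{thm:doubling}, we share the steps between two tokens in
\([0,1]\). When the orbit is read backward, one of the two tokens can always
take the next step. Their positions, as an unordered pair, depend continuously
on where they started, and a fixed point closes up the motion.

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
If one \(x_i\) is zero, then all are, and there is nothing to prove. Assume
that none is zero. Let \(\sigma_i\in(0,2)\) be congruent to \(-x_i\) modulo
\(2\), with \(\sigma_{k+1}=\sigma_1\). The doubling relation gives
\[
 (\sigma_i,\sigma_{i+1})=
 \begin{cases}
 (2-x_i,\ 2-2x_i),&x_i>0,\\
 (-x_i,\ -2x_i),&x_i<0.
 \end{cases}
\]
In both cases \(\sigma_i=\sigma_{i+1}+x_i\).

\smallskip
\noindent\emph{The motion of two tokens.}
Consider the nonempty closed segments
\[
 \Sigma_i=\{(p,q):0\le p\le q\le1,\ p+q=\sigma_i\}.
\]
Given \((p,q)\in\Sigma_{i+1}\), add \(x_i\) to \(p\) if \(x_i>0\), and to \(q\)
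if \(x_i<0\). In the first case \(p\le\sigma_{i+1}/2=1-x_i\), and in the
second \(q\ge\sigma_{i+1}/2=-x_i\). The altered coordinate therefore stays in
\([0,1]\). Sorting the two coordinates defines a continuous map
\(F_i:\Sigma_{i+1}\to\Sigma_i\).

The composition \(F_1\circ\cdots\circ F_k\) maps the segment \(\Sigma_1\)
continuously into itself, so it has a fixed point \((p,q)\). Place tokens at
\(p\) and \(q\), and perform the moves \(x_k,\ldots,x_1\) by the rule above.
At the end, either each token has returned to its starting point or the two
have changed places. In the second case their paths join into one closed path.
The \(x_i\) are thus divided among at most two closed paths in \([0,1]\).

\smallskip
\noindent\emph{The ordering.}
List the increments of each closed path starting from its lowest point. Each
list has sum zero and has all its partial sums in \([0,1]\). The same is
therefore true of their concatenation. Finally, \(2^kx_i\equiv x_i\pmod2\), so
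every partial sum is an even integer divided by \(2^k-1\). No partial sum can
equal \(1\).

\smallskip
\noindent\emph{Uniform colourings.}
Up to rotation and reflection, a uniform colouring makes \(x\) red exactly
when \(\{tx\}<1/2\), for some integer \(t\ge1\). Choose \(x_i\in(-1,1)\)
congruent to \(2^it/(2^k-1)\) modulo \(2\). This is possible because that
number is not an odd integer. The \(x_i\) satisfy the hypothesis of the
theorem; let \(\pi\) be the resulting permutation. The points
\[
 v_j=\frac{2^{\pi(1)-1}+\cdots+2^{\pi(j)-1}}{2^k-1}\qquad(0\le j<k)
\]
form a \(\beta_k\)-polygon. Since
\(2tv_j\equiv x_{\pi(1)}+\cdots+x_{\pi(j)}\pmod2\), all of them are red.
\end{proof}

\section{Concluding remarks}

The link between Beatty partitions and colourings of the circle is exact for
uniform colourings. By Theorem~\ref{thm:doubling} and \cite[Lemma~1.3]{DFPP},
a tuple of length at least three occurs monochromatically in all of them if
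and only if it is Fraenkel's density vector. For a general colouring, the two
colours can be obstructed by different weights. A long doubling orbit has room
for both obstructions, and this is why the Ramsey property eventually fails.

The least \(k\) for which Stromquist's conjecture fails lies between \(8\) and
\(32\). We have no reason to think that \(32\) is the true value. Completing
the list of Ramsey tuples now amounts to deciding \(24\) finite colouring
problems, one for each of \(\beta_8,\ldots,\beta_{31}\). For \(4\le k\le41\),
Theorem~\ref{thm:rounding} restricts the possible nearly-Ramsey tuples, but we
have not determined exactly which of them occur.

\end{document}
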